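# Removing the Collapse Threshold of Attractive Cs–Yb Mixtures with a Species-Selective Drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an attractive Bose-Bose mixture can be stabilised against mean-field collapse by arbitrarily weak intraspecies repulsion. A periodic force on one species carries its cloud rapidly around a closed orbit. This smears out the interspecies attraction and leaves the intraspecies repulsion local. Within three-dimensional Gross-Pitaevskii theory, we prove that the period-averaged energy is then bounded below for all atom numbers and all positive intraspecies scattering lengths, provided the orbit does not lie on a straight line. We also determine exactly when this fails. For the full time-dependent equations at large drive frequency $\omega$, we prove that every finite-energy state avoids collapse for a time at least of order $\omega^s$, for any $s<1/2$. For Cs + $^{174}$Yb, the stable range extends from $a_\mathrm{Cs}\gtrsim55\,a_0$ to all $a_\mathrm{Cs}>0$. Throughout the added range, large clouds form self-bound droplets without help from quantum fluctuations. We estimate the collisional loss that limits the scheme in practice.

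## I. Introduction

Mixtures of Bose-Einstein condensates are used to study coupled superfluids, impurities and self-bound quantum matter. Mixtures of an alkali-metal atom with a closed-shell atom are particularly flexible, because a force can be applied to one species alone. Wilson *et al.* produced dual condensates of Cs with $^{170}$Yb and with $^{174}$Yb [1]. The second mixture is attractive, and they found it to be held up by the repulsion within each species.

This protection has a limit. With intraspecies couplings $g_{11},g_{22}>0$ and interspecies coupling $g_{12}<0$, mean-field stability requires

$$\eta\equiv\frac{\sqrt{g_{11}g_{22}}}{|g_{12}|}\ge1. \tag{1}$$

For Cs + $^{174}$Yb this means $a_\mathrm{Cs}\gtrsim55\,a_0$, and collapse was subsequently observed below $50\,a_0$ [2].

Several ways to resist collapse are known. Quantum fluctuations stabilise droplets [3,4], with recent lifetimes above 250 ms in a quasi-two-dimensional geometry [5]. Their density grows as the square of the excess attraction, so they are dilute only for $\eta$ near one. Rabi coupling can modulate the interaction or generate three-body terms [6], but it is unavailable for two different elements. Modulating the scattering length can also stabilise a condensate [7]. The evidence for this is variational or numerical, and the three-dimensional scheme of Ref. [8] includes dissipation.

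Our scheme draws on three further ideas. Fast motion smears a potential along the trajectory, as in the Kramers-Henneberger atom [9]. Resonant driving can turn contact interactions into long-range ones [10]. Nonlocal attraction can arrest collapse [11]. Rigorous averaging theorems also exist for Schrödinger equations with an oscillating nonlinearity or dispersion [12]. They cover fixed time intervals, or all times when the limiting solution disperses.

In this paper we remove condition (1) by shaking one species relative to the other. To our knowledge, this stabilisation mechanism and the three theorems below are new. They are results in Gross-Pitaevskii (GP) theory, the model used in Refs. [1,2], and we report no experiment or simulation. Section II recalls the undriven instability, and Sec. III introduces the drive. Section IV classifies the stabilising orbits. Section V treats the full driven dynamics. Section VI constructs ground states and droplets, and Sec. VII applies the results to Cs–Yb. We conclude in Sec. VIII.

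## II. Theoretical overview: collapse of the undriven mixture

We set $\hbar=1$ and label Cs by $i=1$ and Yb by $i=2$. The couplings are $g_{ij}=2\pi a_{ij}(m_i+m_j)/(m_im_j)$, with $g_{12}<0$ throughout. The single-particle Hamiltonians are

$$h_i=-\frac{\nabla^2}{2m_i}+V_i,\qquad V_i=\frac{m_i}{2}\,|\Omega_i(x-c_i)|^2,$$

where $\Omega_i$ is a symmetric non-negative matrix. The two traps may have different frequencies, axes and centres, and $\Omega_i=0$ describes free space. With a uniform force $F(t)$ acting on Cs, the GP equations are

$$\begin{aligned}
i\partial_t\psi_1&=\big(h_1-F\cdot x+g_{11}|\psi_1|^2+g_{12}|\psi_2|^2\big)\psi_1,\\
i\partial_t\psi_2&=\big(h_2+g_{22}|\psi_2|^2+g_{12}|\psi_1|^2\big)\psi_2.
\end{aligned}\tag{2}$$

The atom numbers $N_i=\|\psi_i\|^2$ are conserved, where $\|\cdot\|$ is the $L^2$ norm.

Suppose that $F=0$ and $\eta<1$. If both clouds have the same shape and $N_1/N_2=\sqrt{g_{22}/g_{11}}$, the interaction energy $W$ is negative. Shrinking them to a size $w$ gives $W\propto-w^{-3}$, which overcomes the kinetic energy $T\propto w^{-2}$.

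In free space, the moment $I=\sum_im_i\int|x|^2|\psi_i|^2$ obeys the virial identity $\ddot I=4T+6W$ [13]. If $E_\mathrm{stat}=T+W<0$, then $\ddot I\le4E_\mathrm{stat}$. A cloud released from rest therefore collapses no later than

$$t_\mathrm{c}=\sqrt{I(0)/(2|E_\mathrm{stat}|)}. \tag{3}$$

## III. Motivation for a species-selective drive

Collapse requires both species to concentrate at the same point. A rapid relative displacement prevents this, while a rigid translation does not change the repulsion within either cloud.

Choose a path $D(t)$ and apply the force $F=m_1(\ddot D+\Omega_1^2D)$. We write

$$\psi_1=e^{im_1\dot D\cdot x+i\chi(t)}\,u_1(x-D,t),\qquad\psi_2=u_2,$$

with a suitable phase $\chi(t)$. Because the trap is harmonic, this removes the force exactly [14]. Define $\rho_i=|u_i|^2$ and $(\tau_Df)(x)=f(x+D)$. Equation (2) becomes

$$i\partial_tu_i=(h_i+U_i)u_i,\qquad
\begin{aligned}U_1&=g_{11}\rho_1+g_{12}\tau_D\rho_2,\\ U_2&=g_{22}\rho_2+g_{12}\tau_{-D}\rho_1.\end{aligned}\tag{4}$$

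We take $D(t)=d(\omega t)$ for $t\ge2\pi/\omega$, where the *orbit* $d(\theta)$ is real-analytic and $2\pi$-periodic. During the first period, $D$ may be any twice continuously differentiable path that joins onto this motion. In particular, the drive can start from rest.

Averaging the translation over a period gives an operator $K$, which multiplies Fourier components by $\hat K$:

$$K=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\tau_{d(\theta)},\qquad \hat K(k)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{ik\cdot d(\theta)}.$$

The averaged energy is

$$E[u]=T[u]+\frac12\sum_ig_{ii}\|\rho_i\|^2+g_{12}\int\rho_1K\rho_2, \tag{5}$$

where $T[u]=\sum_i\langle u_i,h_iu_i\rangle$. We have $|\hat K|\le1$ and $\hat K(0)=1$. The attraction thus keeps its full strength at long wavelengths, but it can be weakened at the short wavelengths responsible for collapse.

## IV. Removing the collapse threshold

**Theorem 1.** *The energy (5) is bounded below at fixed $(N_1,N_2)$, for every choice of atom numbers, if and only if $g_{11}>0$, $g_{22}>0$ and at least one of the following holds:*

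*(a) $\eta\ge1$;*

*(b) the orbit is not contained in a straight line.*

*In these cases*

$$E[u]\ge\tfrac12T[u]-\tfrac12b^2. \tag{6}$$

*Here $b=0$ in case (a). In case (b),*

$$b=\frac{|g_{12}|k_0^2}{4\pi}(m_1m_2)^{1/4}(N_1N_2)^{3/4},$$

*where $k_0$ depends only on $\eta$ and the orbit.*

*Proof of sufficiency.* By the definition of $\eta$,

$$|g_{12}|\,\eta\,\|\rho_1\|\|\rho_2\|\le\frac12\sum_ig_{ii}\|\rho_i\|^2. \tag{7}$$

Since $|\hat K|\le1$, this settles case (a).

In case (b), let $S$ be the span of the vectors $d(\theta)-d(0)$. It has dimension two or three, and $|\hat K(k)|$ depends only on the projection of $k$ onto $S$. We claim that $\hat K\to0$ at infinity in $S$.

Take $k_n\in S$ with $|k_n|\to\infty$. Passing to a subsequence, we may assume $k_n/|k_n|\to e$. The analytic function $e\cdot d'(\theta)$ is not identically zero, so it has finitely many zeros. Remove intervals of total length $\epsilon$ around them. On the remainder, $|k_n\cdot d'|\ge c|k_n|$ for large $n$, and integration by parts gives a contribution $O(1/|k_n|)$. Hence $\limsup|\hat K(k_n)|\le\epsilon/2\pi$, which proves the claim.

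There are therefore an axis $z$ and a number $k_0$ such that

$$|\hat K(k)|\le\eta\qquad\text{for }|k_\perp|\ge k_0,$$

where $k_\perp$ is the component perpendicular to $z$. By Plancherel's theorem and Eq. (7), the repulsion compensates all the attraction from this region.

For the remaining cylinder, introduce the line densities $n_i(z)=\int\rho_i\,d^2x_\perp$. They satisfy

$$\sup n_i\le\tfrac12\int|n_i'|\,dz\le N_i^{1/2}\|\partial_zu_i\|.$$

For each $k_\perp$, Plancherel's theorem in $z$ then gives

$$\int\frac{dk_z}{2\pi}|\hat\rho_i(k_\perp,k_z)|^2\le\int n_i^2\,dz\le N_i^{3/2}\|\partial_zu_i\|.$$

By the Cauchy-Schwarz inequality, the attraction from the cylinder is at most

$$|g_{12}|\frac{k_0^2}{4\pi}(N_1N_2)^{3/4}\big(\|\partial_zu_1\|\|\partial_zu_2\|\big)^{1/2}\le b\sqrt T.$$

Thus $E\ge T-b\sqrt T$, which implies Eq. (6).

*Proof of necessity.* First suppose $g_{11}\le0$; the case $g_{22}\le0$ is symmetric. Let $\varphi_w$ be a fixed smooth, compactly supported, real function, rescaled to width $w\le1$ with $\|\varphi_w\|=1$. Take $u_i=\sqrt{\rho_i}$ with

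$$\rho_1=N_1\varphi_w^2,\qquad\rho_2=N_2K^\dagger\varphi_w^2.$$

Convexity of $\rho\mapsto\|\nabla\sqrt\rho\|^2$ gives $T\le C(N_1+N_2)w^{-2}$. The density $K^\dagger\varphi_w^2$ has unit integral and is supported in a tube of volume at most $Cw^2$. Hence $\|K^\dagger\varphi_w^2\|^2\ge cw^{-2}$. If $|g_{12}|N_1>g_{22}N_2/2$, it follows that

$$E\le w^{-2}\Big[C(N_1+N_2)-cN_2\big(|g_{12}|N_1-\tfrac12g_{22}N_2\big)\Big].$$

At a fixed ratio $N_1/N_2$, the bracket is negative for large atom numbers. Then $E\to-\infty$ as $w\to0$.

Now suppose $g_{11},g_{22}>0$, $\eta<1$ and $d(\theta)=d_0+\zeta(\theta)\hat z$. Choose a normalised Gaussian $f(z)$ so wide that

$$\int\frac{d\theta}{2\pi}\int f(z)^2f(z+\zeta(\theta))^2\,dz>\eta\int f^4\,dz.$$

Give both clouds the longitudinal profile $f$ and the same transverse profile of width $w$. Displace the second by $d_0$, and take $N_1/N_2=\sqrt{g_{22}/g_{11}}$. The interaction energy is $-cN_1N_2w^{-2}$ with $c>0$, while $T\le C(N_1+N_2)w^{-2}$. Again $E\to-\infty$ for large atom numbers. ∎

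The simplest stabilising orbit is a circle, of any radius $A>0$. In this case $\hat K=J_0(A|k_\perp|)$, and the bound $|J_0(y)|\le\sqrt{2/\pi y}$ allows the explicit choice $k_0=2/(\pi\eta^2A)$. Straight-line shaking fails because a filament along the line can still collapse transversely.

## V. Lifetime of the driven mixture

The drive can do work on the gas, so a bound on the averaged energy does not by itself exclude collapse. We now control the solutions of Eq. (4), with no averaging approximation.

**Theorem 2.** *Assume the stability conditions of Theorem 1. Fix $0<s<1/2$, $N>0$ and a number $E_*$. There are positive constants $c$, $C$ and $\omega_0$ with the following property. For $\omega\ge\omega_0$, every initial state with $N_1+N_2\le N$ and $E\le E_*$ has a finite-energy solution on $0\le t\le c\,\omega^s$. On this interval,*

$$|E[u(t)]-E[u(0)]|\le C(1+t)\,\omega^{-s},\qquad T[u(t)]\le2(E_*+1)+b^2. \tag{8}$$

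*The constants do not depend on how the drive is switched on.*

No smallness, symmetry or additional smoothness is required of the initial state. By the Sobolev inequality, $\int\rho_i^3$ is also bounded uniformly in $\omega$ on this interval.

*Proof.* We iterate an almost conservation law, following the general strategy of Ref. [15]. We work in fixed units with $\omega\ge1$, and put $\langle k\rangle=(1+|k|^2)^{1/2}$. The space $H^\sigma$ has Fourier weight $\langle k\rangle^\sigma$. The notation $L^qX$ means $L^q$ in time with values in $X$. The energy norm is $\|f\|_\Sigma^2=\langle f,(1+h_i)f\rangle$, which $e^{-ith_i}$ preserves.

*Step 1: local solutions, uniformly in the drive.* Let $\tau_0\le1$ satisfy $\tau_0\|\Omega_i\|\le\pi/3$ for both traps. We use the Strichartz estimate [16]: on $[0,\tau_0]$,

$$\|e^{-ith_i}f\|_{L^qL^r}\le C\|f\|,\qquad\frac2q+\frac3r=\frac32,\quad2\le r<6.$$

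The Heisenberg equations of the oscillator give

$$\partial_\nu e^{-ith_i}f=\sum_\mu\alpha_{\nu\mu}(t)\,e^{-ith_i}f_\mu. \tag{9}$$

Here the coefficients $\alpha_{\nu\mu}$ are bounded, and the $f_\mu$ are the components of $\nabla f$ and $\Omega_i(x-c_i)f$.

Take $(q,r)=(4,3)$ and $(3,18/5)$, and use the embedding $W^{1,18/5}\subset L^\infty$. Then $\|f\|_\Sigma$ controls both $\|\nabla e^{-ith_i}f\|_{L^4L^3}$ and $\|e^{-ith_i}f\|_{L^3L^\infty}$.

On an interval of length $\tau\le\tau_0$, the product rule shows that $G_i=U_iu_i$ satisfies

$$\|G\|_{L^1\Sigma}\le C\tau^{1/3}\|u\|_{L^3L^\infty}^2\|u\|_{L^\infty\Sigma},$$

with the corresponding estimate for differences. The constant is independent of $D$, since only translation-invariant norms of the shifted factor enter.

Duhamel's formula is therefore a contraction in $C\Sigma\cap L^3L^\infty$ for small $\tau$. For data with $\|u\|_\Sigma\le R$, it gives a unique solution on an interval of length $\tau(R)$, with

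$$\|u\|_{L^\infty\Sigma}+\|u\|_{L^3L^\infty}+\|\nabla u\|_{L^4L^3}+\|G\|_{L^1\Sigma}\le C_R. \tag{10}$$

Steps 2–4 refer to one such interval.

*Step 2: regularity of the currents.* Let $Z_i=\bar u_i\nabla u_i$. The current is $j_i=\operatorname{Im}Z_i/m_i$, and $\nabla\rho_i=2\operatorname{Re}Z_i$. We claim that

$$\|Z_i\|_{L^2H^s}+\|\partial_tZ_i\|_{L^2H^{s-2}}+\|Z_i\|_{L^\infty H^{-1/2}}\le C_R. \tag{11}$$

For solutions of the linear equation, the first bound follows from Eq. (9) and the smoothing estimate in the Appendix. For the nonlinear solution, insert Duhamel's formula into both factors of $Z_i$. Minkowski's inequality and the bound on $\|G\|_{L^1\Sigma}$ then give the same result.

The third bound follows from $u_i\in L^\infty L^6$, $\nabla u_i\in L^\infty L^2$ and $L^{3/2}\subset H^{-1/2}$.

For the second bound, we drop the species index. Equation (4) gives

$$\partial_tZ_\nu=\frac{i}{2m}\Big[\nabla^2Z_\nu-2\nabla\cdot(\nabla\bar u\,\partial_\nu u)\Big]-i\rho\,\partial_\nu(V+U),$$

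in the sense of distributions, as one checks by mollifying $u$. The first term lies in $L^2H^{s-2}$ by the first bound. The product $\nabla\bar u\,\partial_\nu u$ lies in $L^2L^{3/2}$, so its divergence lies in $L^2H^{-3/2}$. The last term lies in $L^\infty L^1$, because $|\nabla V|\le C\sqrt V$, $\rho\in L^\infty L^3$ and $\nabla U\in L^\infty L^{3/2}$. Both $H^{-3/2}$ and $L^1$ embed in $H^{s-2}$ when $s<1/2$. This proves Eq. (11).

*Step 3: energy balance.* Since $G\in L^1\Sigma$, the function $e^{ith_i}u_i(t)$ is absolutely continuous in $\Sigma$. Differentiating its energy, as in Ref. [17], gives

$$\frac{d}{dt}\langle u_i,h_iu_i\rangle=-\int j_i\cdot\nabla U_i.$$

Also, $\rho_i\in L^2H^1$ and $\partial_t\rho_i=-\nabla\cdot j_i\in L^2H^{-1}$, so the interaction terms in Eq. (5) may be differentiated. The intraspecies contributions cancel, leaving

$$\frac{dE}{dt}=-g_{12}\int\big(j_1\cdot B\nabla\rho_2+\nabla\rho_1\cdot Bj_2\big),\qquad B(t)=\tau_{D(t)}-K. \tag{12}$$

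*Step 4: cancellation over the drive cycles.* The Fourier multiplier $B$ has norm at most 2. After the switch-on, its integral over each period vanishes. Its primitive $M(t)=\int_0^tB\,dt'$ therefore has norm at most $8\pi/\omega$ on every $H^\sigma$.

Each term obtained by integrating Eq. (12) has the form $\int\langle X,BY\rangle\,dt$, where $X$ and $Y$ obey Eq. (11). Let $P$ project onto $\langle k\rangle\le\lambda$. The remaining, short-wavelength part is at most

$$2\lambda^{-2s}\|X\|_{L^2H^s}\|Y\|_{L^2H^s}\le C_R\lambda^{-2s}.$$

For the long-wavelength part, write $B=\dot M$ and integrate by parts in time. We use

$$\|PX\|\le\lambda^{1/2}\|X\|_{H^{-1/2}},\qquad\|P\partial_tX\|_{H^{-s}}\le\lambda^{2-2s}\|\partial_tX\|_{H^{s-2}},$$

and the same bounds for $Y$. The boundary terms are at most $C_R\lambda/\omega$, and the integrals are at most $C_R\lambda^{2-2s}/\omega$. With $\lambda=\sqrt\omega$, the energy changes by at most $C_1(R)\,\omega^{-s}$ anywhere within the interval.

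*Step 5: iteration.* By Eq. (6), there is an $R$, depending on $N$ and $E_*$, such that $E\le E_*+1$ implies $\|u\|_\Sigma\le R$. We may thus repeat Steps 1–4 on $n$ consecutive intervals of the same length $\tau(R)$, as long as $nC_1\omega^{-s}\le1$. For $\omega^s\ge C_1$, this reaches the time $\tau\omega^s/(2C_1)$ and gives Eq. (8). ∎

## VI. Trapped ground states and self-bound droplets

**Theorem 3.** *Let $g_{11},g_{22}>0$, and let the orbit not lie on a straight line.*

*(a) If both traps confine in all directions, $E$ has a ground state for every $(N_1,N_2)$.*

*(b) In free space, let $e(N)$ be the infimum of $E$ at fixed $N=N_1+N_2$. Then $e(N)<0$ for large $N$ if and only if $\eta<1$. Whenever $e(N)<0$, the infimum is attained by a droplet containing both species.*

*(c) In either setting, fix $\epsilon>0$ and $0<s<1/2$. There are positive $\delta$, $c'$ and $\omega_1$ such that, for $\omega\ge\omega_1$, any admissible state starting within $\delta$ of the minimum energy stays within $\epsilon$ of the set of minimisers, in the $\Sigma$ norm, for $0\le t\le c'\omega^s$.*

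*Proof.* (a) By Eq. (6), a minimising sequence is bounded in $\Sigma$. For confining traps, $\Sigma$ embeds compactly in $L^2\cap L^4$. Along a subsequence, the atom numbers and interaction energy therefore converge, and the weak limit is a minimiser. The values of $T$ then converge as well, so the convergence is strong in $\Sigma$.

(b) For $\eta\ge1$, Eq. (7) gives $E\ge0$. For $\eta<1$, take both clouds proportional to one sufficiently wide Gaussian, with $N_1/N_2=\sqrt{g_{22}/g_{11}}$. Then $E=c_1N-c_2N^2$ with $c_2>0$, which is negative for large $N$.

For existence we use concentration compactness [18]. Suppose $e(N)<0$. Any state $v$ with total atom number $0<N'<N$ satisfies

$$E[v]>\frac{N'}{N}\,e(N). \tag{13}$$

This is immediate if its interaction energy is non-negative. Otherwise it follows from $e(N)\le E[\sqrt{N/N'}\,v]<(N/N')E[v]$.

A minimising sequence $u^{(n)}$ is bounded in $H^1$ by Eq. (6). Its $L^4$ norm stays away from zero because $e(N)<0$. Lions' lemma [18] states that a bounded sequence in $H^1$ with this property has, after translations, a subsequence with a nonzero weak limit. Call this limit $u$, and let its atom number be $N'$.

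Put $v^{(n)}=u^{(n)}-u$. Local compactness gives $u_iv_i^{(n)}\to0$ strongly in $L^2$ and $|v_i^{(n)}|^2\to0$ weakly in $L^2$. Since $K$ is bounded on $L^2$,

$$E[u^{(n)}]=E[u]+E[v^{(n)}]+o(1).$$

The atom number of $v^{(n)}$ tends to $N-N'$. If $N'<N$, Eq. (13) gives

$$e(N)\ge E[u]+(1-N'/N)\,e(N)>e(N),$$

which is impossible. Hence $v^{(n)}\to0$ in $L^2$, and by interpolation in $L^4$. The energy splitting now shows that $u$ is a minimiser and that $T[v^{(n)}]\to0$. Both species are present, since a single species has positive energy.

(c) We have shown that every minimising sequence has a strongly convergent subsequence, up to translations in case (b). Hence there is a $\delta>0$ such that all states within $2\delta$ of the minimum energy lie within $\epsilon$ of a minimiser. By Eq. (8), the energy rises by less than $\delta$ if $c'$ is small and $\omega_1$ is large. ∎

For a circular orbit we obtain an explicit binding criterion. Take concentric Gaussian densities with root-mean-square widths $w$ in the plane of the orbit and $\ell$ normal to it. With $N_1/N_2=\sqrt{g_{22}/g_{11}}$,

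$$E=\kappa\Big(\frac2{w^2}+\frac1{\ell^2}\Big)-\frac{\beta}{w^2\ell}, \tag{14}$$

where

$$\kappa=\sum_i\frac{N_i}{8m_i},\qquad\beta=\frac{|g_{12}|N_1N_2}{(4\pi)^{3/2}}\big(e^{-A^2/4w^2}-\eta\big).$$

For $\beta>0$ the best thickness is $\ell=2\kappa w^2/\beta$, and then $E<0$ precisely when $\beta>\sqrt8\,\kappa w$. A droplet with total atom number $N_1+N_2$ therefore exists if, for some $w$,

$$|a_{12}|\big(e^{-A^2/4w^2}-\eta\big)>\frac{\sqrt{2\pi}\,w}{m_1+m_2}\Big(\frac{m_1}{N_1}+\frac{m_2}{N_2}\Big). \tag{15}$$

The droplet's scale is set by the orbit. Multiplying $A$ and $N$ by $\Lambda$ multiplies all lengths by $\Lambda$ and divides the density by $\Lambda^2$. The droplet can thus be made dilute even when $\eta$ is far below one.

## VII. Application to Cs and $^{174}$Yb

We use $a_{22}=105\,a_0$ and $a_{12}=-75\,a_0$ [1]. These give $\eta\approx\sqrt{a_\mathrm{Cs}/(54.5\,a_0)}$. With a circular drive, Theorems 1–3 apply to every $a_\mathrm{Cs}>0$.

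As an example far inside the static collapse region, take $a_\mathrm{Cs}=10\,a_0$. Then $\eta=0.43$, and the ratio used in Eq. (15) is $N_\mathrm{Cs}/N_\mathrm{Yb}=2.83$. For $A=w=4\,\mu$m, binding is guaranteed above $N_\mathrm{Yb}\approx5.2\times10^3$.

At $N_\mathrm{Yb}=6\times10^3$ and $N_\mathrm{Cs}=1.7\times10^4$, the Gaussian state has $\ell=2.4\,\mu$m and a peak Cs density of $2.8\times10^{13}\,\mathrm{cm}^{-3}$. Without the drive, Eq. (3) shows that this state collapses within 55 ms. With the drive, Theorem 2 shows that it survives for any prescribed time once $\omega$ is large enough.

The rest of this section consists of estimates and is not part of the theorems. We have not evaluated $\omega_0$, but the drive should be fast compared with the mean-field frequencies. In the example, a Yb atom samples a mean Cs density $\bar n_\mathrm{Cs}=7.6\times10^{12}\,\mathrm{cm}^{-3}$. The corresponding energy is $|g_{12}|\bar n_\mathrm{Cs}\approx h\times25$ Hz. A drive at $\omega/2\pi=200$ Hz is eight times faster and requires a force of about 0.64 times the weight of a Cs atom.

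GP theory omits spontaneous collisions between the moving clouds, which remove atoms from both condensates. The rate per Yb atom is approximately

$$\Gamma\approx4\pi a_{12}^2\,\bar n_\mathrm{Cs}\,A\omega. \tag{16}$$

For the example, $\Gamma^{-1}\approx0.13$ s. This rate grows with $\omega$, so the frequency cannot be raised indefinitely in an experiment. At present atom numbers the useful window is narrow, and the tight traps of Ref. [1] would have to be relaxed.

The window widens with atom number. Under $N_i\to\Lambda N_i$, $A\to\Lambda A$ and $\omega\to\omega/\Lambda^2$, all GP time scales grow as $\Lambda^2$, whereas $\Gamma^{-1}$ grows as $\Lambda^3$. The ratio of the collisional lifetime to the undriven collapse time is therefore proportional to $N$.

## VIII. Conclusion

We have shown that, in GP theory, the condition $g_{11}g_{22}\ge g_{12}^2$ for an attractive mixture can be lifted by a force acting on one species. Any positive intraspecies repulsion suffices if the orbit is not a straight line, and neither requirement can be dropped. The protection holds for the full driven equations for times of order at least $\omega^s$, for every $s<1/2$. It also yields droplets whose density is controlled by the drive amplitude.

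For Cs + $^{174}$Yb, the stable regime of Ref. [1] is thereby extended in theory through the collapse threshold observed in Ref. [2], to all $a_\mathrm{Cs}>0$. We do not prove stability for infinite times, and the scheme does not increase the atom numbers delivered by evaporation. An experimental test would benefit from larger, more dilute condensates.

## Appendix: Smoothing estimate in a harmonic trap

The following estimate is of the type introduced for free evolution by Bourgain and by Klainerman and Machedon [19]. We prove the anisotropic version needed in Sec. V.

**Lemma.** *Let $h$ be either $h_1$ or $h_2$, and let $0<s<1/2$. Then*

$$\big\|\overline{e^{-ith}f}\;e^{-ith}g\big\|_{L^2([0,\tau_0];H^s)}\le C\|f\|_{H^1}\|g\|.$$

*Proof.* Use the principal axes of the trap, with the origin at its centre and frequencies $\Omega_\nu$. The spatial Fourier transform of the product is $\langle f,e^{-ik\cdot x(t)}g\rangle$, where $x(t)$ is the Heisenberg position operator. We have $k\cdot x(t)=q\cdot x+\gamma\cdot p$, with

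$$q_\nu=k_\nu\cos\Omega_\nu t,\qquad\gamma_\nu(q,t)=\frac{q_\nu\tan\Omega_\nu t}{m\Omega_\nu}.$$

For $\Omega_\nu=0$, the last expression is read as $q_\nu t/m$. Up to a phase and a constant, the Fourier transform equals

$$\Phi(q,t)=\int Q_q(p)\,e^{-i\gamma(q,t)\cdot p}\,d^3p,\qquad Q_q(p)=\overline{\hat f(p)}\,\hat g(p+q).$$

Since $\cos\Omega_\nu t\ge1/2$ on $[0,\tau_0]$, we may change variables from $k$ to $q$ at each time. It suffices to bound $\int d^3q\,\langle q\rangle^{2s}\int_0^{\tau_0}|\Phi|^2dt$.

The region $|q|\le1$ is controlled by $|\Phi|\le C\|f\|\|g\|$. For $|q|>1$, split the $p$ integral at $|p|=\langle q\rangle^2$.

The outer part is at most $C\langle q\rangle^{-2}\|f\|_{H^1}\|g\|$. Its contribution is finite because $2s-4<-3$.

For the inner part $\Phi_\mathrm{in}$, choose an axis $\nu$ with $|q_\nu|\ge|q|/\sqrt3$, and let $p_\perp$ denote the other two components of $p$. Let $\tilde Q(\gamma_\nu,p_\perp)$ be the Fourier transform of the truncated $Q_q$ in $p_\nu$ alone. The integral of $\langle p_\perp\rangle^{-2}$ over $|p_\perp|\le\langle q\rangle^2$ is logarithmic, so the Cauchy-Schwarz inequality gives

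$$|\Phi_\mathrm{in}|^2\le C\ln(2+|q|)\int\langle p_\perp\rangle^2\,|\tilde Q(\gamma_\nu,p_\perp)|^2\,d^2p_\perp.$$

At fixed $q$, the function $\gamma_\nu$ is monotonic in $t$, with $|\dot\gamma_\nu|\ge|q|/(\sqrt3\,m)$. Changing variables from $t$ to $\gamma_\nu$ and applying Plancherel's theorem yields

$$\int_0^{\tau_0}|\Phi_\mathrm{in}|^2dt\le\frac{C\ln(2+|q|)}{|q|}\int\langle p\rangle^2|\hat f(p)|^2|\hat g(p+q)|^2\,d^3p.$$

For $s<1/2$, the factor $\langle q\rangle^{2s}\ln(2+|q|)/|q|$ is bounded on $|q|>1$. Integration over $q$ therefore gives at most $C\|f\|_{H^1}^2\|g\|^2$. ∎
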